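\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{hyperref}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\kk}{\mathbf{k}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\NN}{\mathscr{N}}
\newcommand*{\ZZ}{\mathscr{Z}}
\newcommand*{\BB}{\mathscr{B}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\GL}{\mathrm{GL}}
\newcommand*{\SO}{\mathrm{SO}}
\newcommand*{\Sp}{\mathrm{Sp}}
\newcommand*{\GSp}{\mathrm{GSp}}
\newcommand*{\GSpin}{\mathrm{GSpin}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\renewcommand*{\geq}{\geqslant}
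\renewcommand*{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Hecke eigenvalues in arbitrary genus]
{Non-vanishing and signs of Hecke eigenvalues for Siegel cusp forms of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every genus, the Hecke eigenvalues of a Siegel cusp form of level one and cohomological weight are non-zero on a set of integers of positive density. The lower bound for this density, the error term, and a bound for the gaps between non-zero eigenvalues depend neither on the form nor on its weight. No large image theorem is used. We deduce, without using the spinor zeta function, that for almost all forms of large scalar weight the proportions of positive, negative and zero eigenvalues tend to \(\frac12\), \(\frac12\) and \(0\). The two signs have exactly the same density for tempered forms of spin-regular weight, and for all scalar-valued forms of genus three.
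\end{abstract}
\maketitle

\section{Introduction}

Fix an integer \(n\geq2\) and put \(\Gamma=\Sp_{2n}(\Z)\). By a \emph{weight} we mean a tuple of integers \(\kk=(k_1,\dotsc,k_n)\) with \(k_1\geq\dotsb\geq k_n\geq n+1\). Write \(S_\kk\) for the space of Siegel cusp forms of weight \(\kk\) on \(\Gamma\), and \(S_k\) in the classical scalar case \(\kk=(k,\dotsc,k)\). Let \(\HH_n\) be the set of non-zero Hecke eigenforms in these spaces, all weights taken together. For \(F\in\HH_n\) of weight \(\kk\), set
\[
w\coloneqq\sum_{1\leq i\leq n}(k_i-i)
\]
and write the eigenvalue of the classical operator \(T(m)\) as \(m^{w/2}\lambda_F(m)\). The function \(\lambda_F\) is real and multiplicative. In terms of the Satake parameters, we have
\begin{equation}\label{satake}
\lambda_F(p)=\alpha_{0,p}\prod_{1\leq i\leq n}(1+\alpha_{i,p}),
\qquad
\alpha_{0,p}^2\alpha_{1,p}\dotsm\alpha_{n,p}=1,
\end{equation}
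so that \(\lambda_F(p)\) is the \(p\)-th coefficient of the spinor zeta function, an Euler product of degree \(2^n\). The letters \(p\) and \(\ell\) always denote primes.

We ask how often \(\lambda_F(m)\) is zero, positive or negative. Put
\[
\ZZ_F\coloneqq\{p\colon\lambda_F(p)=0\},\qquad
\NN_F^*(x)\coloneqq\sum_{\substack{m\leq x\\ \lambda_F(m)\neq0}}1,\qquad
\NN_F^\pm(x)\coloneqq\sum_{\substack{m\leq x\\ \pm\lambda_F(m)>0}}1.
\]
In genus one the question of vanishing goes back to Lehmer. Serre \cite{Serre} proved that the non-zero eigenvalues have positive density. Elliott \& Kish \cite{EK} and Matom\"aki \& Radziwi\l\l\ \cite{MR} showed that they divide equally between the two signs. In genus two, Saito--Kurokawa lifts have positive eigenvalues \cite{Breulmann} and all other forms have infinitely many sign changes \cite{Kohnen}. For the latter, Royer, Sengupta \& Wu \cite{RSW} obtained the equal division of signs, together with non-vanishing in short intervals. Their starting point is the estimate
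\begin{equation}\label{KS}
\#\{p\leq x\colon\lambda_F(p)=0\}\ll_{F,\theta}\frac{x}{(\log x)^{1+\theta}}\qquad(n=2,\ \theta<\tfrac1{10}),
\end{equation}
proved by Kowalski \& Saha in the appendix to \cite{RSW}; see \cite{KKW} for later refinements. In higher genus, the eigenvalues of Ikeda lifts are studied in \cite{AP}.

The proofs in genus two use the fact that the Galois representations of \(F\) have large image \cite{Dieulefait}, and the automorphy of the spinor zeta function. In arbitrary genus the first property fails for many kinds of lifts, and even the analytic continuation of the spinor zeta function is open. Moreover, the constant in \eqref{KS} depends on \(F\), so this estimate does not prevent the density of non-zero eigenvalues from tending to \(0\) as the weight grows. This lack of uniformity in the \(\ell\)-adic method was pointed out by Kowalski, Robert \& Wu \cite[\S3]{KRW}.

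Our main result is a density theorem that holds in every genus, for every eigenform, and uniformly.

\begin{theorem}\label{thm1}
\begin{enumerate}[(i)]
\item Let \(0<\delta<1/(n^2+n+2)\). For all \(F\in\HH_n\) and \(x\geq3\), we have
\[
\#\{p\leq x\colon\lambda_F(p)=0\}\ll_{n,\delta}\frac{x}{\log x}\exp\bigl(-(\log\log x)^\delta\bigr).
\]
The implied constant is independent of \(F\) and of its weight.
\item Let \(0<\theta<1/(2n^2+n)\). For all \(F\in\HH_n\) and \(x\geq3\), we have
\[
\#\{p\leq x\colon\lambda_F(p)=0\}\ll_{F,\theta}\frac{x}{(\log x)^{1+\theta}}.
\]
\item For a set of primes \(p\) of positive density, the operator \(T(p)\) is invertible on \(S_\kk\) for all weights \(\kk\) at once.
\end{enumerate}
\end{theorem}

\begin{remark}
For \(n=2\), part (ii) is \eqref{KS}, with a proof that does not use \cite{Dieulefait}. The saving in (i) is smaller, but it is enough to make the series \(\sum_{p\in\ZZ_F}1/p\) converge uniformly in \(F\). This is what the next two theorems need.
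\end{remark}

Set \(g_F(m)\coloneqq\sgn\lambda_F(m)\in\{-1,0,1\}\) and
\[
\rho_F\coloneqq\prod_p\Bigl(1-\frac1p\Bigr)\sum_{\nu\geq0}\frac{\abs{g_F(p^\nu)}}{p^\nu}.
\]

\begin{theorem}\label{thm2}
\begin{enumerate}[(i)]
\item There is a constant \(c_n>0\) such that \(\rho_F\geq c_n\) for all \(F\in\HH_n\). With \(\delta\) as in Theorem~\ref{thm1}, we have
\[
\NN_F^*(x)=\rho_Fx+O_{n,\delta}\Bigl(x\exp\bigl(-(\log\log x)^\delta\bigr)\Bigr)\qquad(x\geq3).
\]
\item For every \(\eps>0\) there is \(x_0(n,\eps)\) such that, for all \(F\in\HH_n\), \(x\geq x_0(n,\eps)\) and \(y\geq x^{7/17+\eps}\), we have
\[
\#\{x<m\leq x+y\colon\lambda_F(m)\neq0\}\gg_{n,\eps}y.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent \(\frac7{17}\) comes from \cite{KRW}, as it does in \cite[Theorem 3]{RSW}. What is new in (ii) is that the genus is arbitrary and that neither the threshold nor the implied constant involves the form.
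\end{remark}

We turn to signs. In any genus, for a typical form of large scalar weight, about half of \emph{all} the eigenvalues are positive and about half are negative.

\begin{theorem}\label{thm3}
For every \(\eps>0\) there are \(k_0(n,\eps)\) and \(x_0(n,\eps)\) with the following property. Let \(k\geq k_0(n,\eps)\) with \(nk\) even. Then all but at most \(\eps\dim S_k\) of the members \(F\) of any Hecke eigenbasis of \(S_k\) satisfy
\[
\abs[\Big]{\NN_F^+(x)-\frac x2}\leq\eps x
\quad\text{and}\quad
\abs[\Big]{\NN_F^-(x)-\frac x2}\leq\eps x
\qquad\text{for all }x\geq x_0(n,\eps).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The space \(S_k\) is zero when \(nk\) is odd. Saito--Kurokawa lifts show that an exceptional set must be allowed.
\item The exceptional set does not depend on \(x\), and \(x\) may be arbitrarily large with respect to \(k\). Hence \(\rho_F\to1\) for almost all \(F\), which is a statistical form of Lehmer's conjecture in every genus.
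\end{enumerate}
\end{remark}

For most vector weights, the two signs are exactly balanced. Following \cite{KretShin}, call \(\kk\) \emph{spin-regular} if the \(2^n\) sums
\begin{equation}\label{HTweights}
\sum_{i\in I}(k_i-i)\qquad(I\subset\{1,\dotsc,n\})
\end{equation}
are distinct. This only excludes the weights on finitely many hyperplanes. Call \(F\) \emph{tempered} if all the algebraic conjugates of all the \(\alpha_{i,p}\) have modulus one. This holds exactly when the Arthur parameter of \(F\) is trivial on \(\mathrm{SL}_2(\C)\) (see \cite{Arthur,CR}); in genus two it means that \(F\) is not a Saito--Kurokawa lift.

\begin{theorem}\label{thm4}
Let \(F\in\HH_n\), and suppose that one of the following holds:
\begin{enumerate}[(i)]
\item \(F\) is tempered and its weight is spin-regular;
\item \(n=3\) and \(F\) has scalar weight.
\end{enumerate}
Then there is \(\eta=\eta(F)>0\) such that
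\[
\NN_F^\pm(x)=\tfrac12\rho_Fx+O_F\Bigl(\frac{x}{(\log x)^\eta}\Bigr)\qquad(x\geq3).
\]
\end{theorem}

\begin{remark}
A scalar weight is never spin-regular when \(n\geq4\). For an individual form of such a weight we do not prove that the two signs have exactly the same density; on signs we have only Theorem~\ref{thm3} in that case.
\end{remark}

The idea behind Theorem~\ref{thm1} is as follows. Serre, and after him Kowalski \& Saha, fix one prime \(\ell\) and use a large \(\ell\)-adic image. We use many primes \(\ell\) and ask very little of each. Whatever the image modulo \(\ell\) may be, a fixed proportion of its elements have non-zero trace. In level one, these conditions are exactly independent as \(\ell\) varies, by Minkowski's theorem. Finally, the size of the image modulo \(\ell\) is bounded independently of the weight, because there are few systems of Hecke eigenvalues modulo \(\ell\).

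\section{A sieve for representations ramified at a single prime}\label{sec:sieve}

Write \(G_\Q\coloneqq\Gal(\overline\Q/\Q)\), and let \(\Frob_p\) be a geometric Frobenius element at \(p\). This section is devoted to the following statement, in which no modular form appears.

\begin{proposition}\label{pro1}
Let \(D\geq2\) be an integer, let \(A,B>0\) and let \(0<\delta<1/(A+1)\). For each prime \(\ell>D\), let \(r_\ell\colon G_\Q\to\GL_D(\overline\F_\ell)\) be a continuous representation, unramified at all primes other than \(\ell\), such that
\begin{equation}\label{size}
\log\#r_\ell(G_\Q)\leq B\ell^A\log\ell.
\end{equation}
Let \(\ZZ\) be a set of primes such that \(\Tr r_\ell(\Frob_p)=0\) whenever \(p\in\ZZ\), \(\ell>D\) and \(\ell\neq p\). Then
\[
\#\{p\leq x\colon p\in\ZZ\}\ll\frac{x}{\log x}\exp\bigl(-(\log\log x)^\delta\bigr)\qquad(x\geq3),
\]
where the implied constant depends only on \(D\), \(A\), \(B\) and \(\delta\).
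\end{proposition}

We need two lemmas. In characteristic zero the first one is classical (see \cite[\S6]{Serre}). The covering argument below, which works over any field, is the one used to prove uncertainty inequalities on finite groups \cite{GGI}.

\begin{lemma}\label{lem:trace}
Let \(K\) be a field in which \(D\neq0\), and let \(G\) be a finite subgroup of \(\GL_D(K)\). At least \(\#G/D^2\) elements of \(G\) have non-zero trace.
\end{lemma}

\begin{proof}
Let \(S\) be the set of these elements. Choose \(h_1,\dotsc,h_t\in G\) forming a basis of the linear span of \(G\) in the space of matrices, so that \(t\leq D^2\). For \(h\in G\), the linear form \(X\mapsto\Tr(hX)\) takes the non-zero value \(D\) at \(h^{-1}\). Hence it is non-zero at some \(h_i\), that is, \(h\in Sh_i^{-1}\). Thus \(t\) translates of \(S\) cover \(G\).
\end{proof}

The second lemma combines \cite[Proposition 6]{Serre} with a weak form of \cite[Theorem 1.4]{LMO} (see also \cite[Th\'eor\`eme 3]{Serre}).

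\begin{lemma}\label{lem:cheb}
Let \(M/\Q\) be a Galois extension of degree \(N\) and discriminant \(d_M\). Then
\[
\log\abs{d_M}\leq N\Bigl(\log N+\sum_{p\mid d_M}\log p\Bigr).
\]
There is an absolute constant \(c\) such that, if \(\log x\geq c(\log2\abs{d_M})^2\) and \(\mathscr{C}\subset\Gal(M/\Q)\) is stable under conjugation, then
\[
\#\{p\leq x\colon p\nmid d_M,\ \Frob_p\in\mathscr{C}\}\leq c\,\frac{\#\mathscr{C}}{N}\,\frac{x}{\log x}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro1}]
All estimates in this proof depend only on \(D\), \(A\), \(B\) and \(\delta\), and we may assume that \(x\) is large. Fix \(\delta'\) with \(\delta<\delta'<1/(A+1)\) and put \(L\coloneqq(\log\log x)^{\delta'}\). Let \(M_\ell\) be the field fixed by the kernel of \(r_\ell\). Let \(M\) be the compositum of the \(M_\ell\) for \(D<\ell\leq L\), and let \(N\) be its degree.

The field \(M_\ell\) is unramified outside \(\ell\), whereas the compositum of the other fields is unramified at \(\ell\). Their intersection is therefore unramified at every prime, and it equals \(\Q\) by Minkowski's theorem. (Arguments of this kind are familiar from the study of independence of \(\ell\)-adic representations \cite{SerreInd}.) It follows that
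\begin{equation}\label{product}
\Gal(M/\Q)\simeq\prod_{D<\ell\leq L}r_\ell(G_\Q).
\end{equation}
Let \(\mathscr{C}\) be the set of elements of this group all of whose components have trace zero. By \eqref{product} and Lemma~\ref{lem:trace},
\begin{equation}\label{densityC}
\frac{\#\mathscr{C}}{N}\leq(1-D^{-2})^{\pi(L)-\pi(D)}\ll\exp\bigl(-(\log\log x)^\delta\bigr),
\end{equation}
since \(\pi(L)\gg L/\log L\) and \(\delta'>\delta\).

On the other hand, \eqref{size} gives \(\log N\ll L^{A+1}=o(\log\log x)\). The first part of Lemma~\ref{lem:cheb} then shows that \(\log2\abs{d_M}\leq(\log x)^{o(1)}\), so the second part applies. Every \(p\in\ZZ\) with \(p>L\) is unramified in \(M\) and has its Frobenius in \(\mathscr{C}\). Hence
\[
\#\{p\leq x\colon p\in\ZZ\}\ll L+\frac{\#\mathscr{C}}{N}\,\frac{x}{\log x},
\]
and we conclude by \eqref{densityC}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

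For each \(\ell\), fix an isomorphism \(\iota\colon\C\simeq\overline\Q_\ell\), which we omit from the notation. We start from two known results. The first follows from Arthur's classification \cite{Arthur} and the construction of Galois representations for regular self-dual cusp forms on general linear groups; see \cite[\S9]{CR} and \cite[\S1.1]{Taibi}.

\begin{lemma}\label{lem:std}
For \(F\in\HH_n\) and every \(\ell\), there is a continuous semisimple representation
\[
\sigma_{F,\ell}\colon G_\Q\to\SO_{2n+1}(\overline\Q_\ell),
\]
unramified outside \(\ell\), such that \(\sigma_{F,\ell}(\Frob_p)\) has eigenvalues \(1,\alpha_{1,p}^{\pm1},\dotsc,\alpha_{n,p}^{\pm1}\) for all \(p\neq\ell\). It is crystalline at \(\ell\), with Hodge--Tate weights \(0\) and \(\pm(k_i-i)\) for \(1\leq i\leq n\).
\end{lemma}

The second is due to Ghitza \cite{Ghitza}; see also \cite[\S5.5]{TY}.

\begin{lemma}\label{lem:ghitza}
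Let \(\ell\geq5\). The number of systems of Hecke eigenvalues, away from \(3\ell\), that occur in the spaces of Siegel modular forms over \(\overline\F_\ell\) of genus \(n\) and level \(3\), all weights taken together, is \(O_n(\ell^{n^2+n+1})\).
\end{lemma}

Put \(D\coloneqq4^n\). The representation \(\bigoplus_{0\leq j\leq n}\bigwedge^j\sigma_{F,\ell}\) has dimension \(D\). Since \(\bigwedge^j\) and \(\bigwedge^{2n+1-j}\) are isomorphic representations of \(\SO_{2n+1}\), its trace at \(\Frob_p\) is
\begin{equation}\label{square}
\tfrac12\det\bigl(1+\sigma_{F,\ell}(\Frob_p)\bigr)=\prod_{1\leq i\leq n}(1+\alpha_{i,p})(1+\alpha_{i,p}^{-1})=\lambda_F(p)^2,
\end{equation}
by \eqref{satake}. Denote by \(r_{F,\ell}\colon G_\Q\to\GL_D(\overline\F_\ell)\) its semisimplified reduction.

\begin{lemma}\label{lem:size}
Let \(\ell>D\). As \(F\) runs over \(\HH_n\), only finitely many functions \(\Tr r_{F,\ell}\) occur, and
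\[
\log\#r_{F,\ell}(G_\Q)\ll_n\ell^{n^2+n+1}\log\ell.
\]
\end{lemma}

\begin{proof}
Siegel modular forms of level \(3\) have an integral structure at \(\ell\) that is stable under the Hecke operators away from \(3\ell\) \cite{FC}. Take an eigenform with the same eigenvalues as \(F\), defined over a finite extension of \(\Q_\ell\), and scale it to be integral with non-zero reduction. We see that the eigenvalues of \(F\) reduce to one of the systems counted in Lemma~\ref{lem:ghitza}. Call this system \(s\). By \eqref{square} there is an integer \(j\), depending on the weight and on the normalization of \(T(p)\), such that
\begin{equation}\label{traces}
\Tr r_{F,\ell}(\Frob_p)=p^js(T(p))^2\qquad(p\nmid3\ell).
\end{equation}
Only the class of \(j\) modulo \(\ell-1\) matters, so the first assertion follows from Lemma~\ref{lem:ghitza} and Chebotarev's theorem.

Let \(\F_{\ell^d}\) be the field generated by the values of \(s\). The \(d\) conjugates of \(s\) over \(\F_\ell\) are distinct. They too are counted in Lemma~\ref{lem:ghitza}, as one sees by composing \(\iota\) with elements of \(\Gal(\overline\Q_\ell/\Q_\ell)\). Hence \(d\ll_n\ell^{n^2+n+1}\).

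By \eqref{traces} and Chebotarev's theorem, all the traces of \(r_{F,\ell}\) lie in \(\F_{\ell^d}\). As \(\ell>D\), Newton's identities show that the same is true of the coefficients of the characteristic polynomials. A semisimple representation with this property can be realized over \(\F_{\ell^d}\) \cite[Lemme 6.13]{DS}. Its image therefore has at most \(\ell^{dD^2}\) elements.
\end{proof}

We can now prove the three parts of Theorem~\ref{thm1}.

Part (i) is Proposition~\ref{pro1} for the representations \(r_{F,\ell}\) and the set \(\ZZ_F\). By \eqref{square} and Lemma~\ref{lem:size}, its hypotheses hold with \(A=n^2+n+1\) and with \(B\) depending only on \(n\).

For part (ii) we follow Serre, using (i) in place of a large image theorem. Choose \(\ell\) totally split in the number field generated by the Hecke eigenvalues of \(F\), in their classical normalization. Then \(\sigma_{F,\ell}\) has traces in \(\Q_\ell\). It is defined over a finite extension of \(\Q_\ell\). Restricting scalars and comparing traces, we see that some multiple of it is defined over \(\Q_\ell\). Its image \(G\) is thus a compact \(\ell\)-adic Lie group of dimension \(e\leq\dim\SO_{2n+1}=2n^2+n\). The set
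\[
\mathscr{C}\coloneqq\{h\in G\colon\det(1+h)=0\}
\]
is closed, analytic and stable under conjugation. By \eqref{square}, a prime \(p\neq\ell\) lies in \(\ZZ_F\) exactly when its Frobenius lies in \(\mathscr{C}\). If \(\mathscr{C}\) had an interior point, then \(\ZZ_F\) would contain a set of primes of positive density, contrary to (i). So either \(\mathscr{C}\) is empty, and there is nothing to prove, or \(e\geq1\) and \(\dim\mathscr{C}\leq e-1\). In the latter case, \cite[Th\'eor\`emes 8 and 10]{Serre} state that the number of \(p\leq x\) with Frobenius in \(\mathscr{C}\) is \(O(x/(\log x)^{1+\theta})\) for every \(\theta<1/e\).

For part (iii), fix \(\ell>D\). By Lemma~\ref{lem:size}, finitely many forms \(F_1,\dotsc,F_t\) account for all the functions \(\Tr r_{F,\ell}\). The primes \(p\neq\ell\) such that \(r_{F_i,\ell}(\Frob_p)=1\) for every \(i\) have positive density. For such a prime and any \(F\in\HH_n\), the number \(\lambda_F(p)^2\) reduces to \(D\neq0\) in \(\overline\F_\ell\). Since each \(S_\kk\) has a basis of eigenforms, \(T(p)\) is invertible on it.\qed

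\section{Proof of Theorem~\ref{thm2}}

Put
\[
E_F(y)\coloneqq\sum_{p\in\ZZ_F,\ p>y}\frac1p.
\]
We apply Theorem~\ref{thm1}(i) with an admissible exponent \(\delta'>\delta\). Partial summation gives, for \(y\geq3\),
\begin{equation}\label{tail}
E_F(y)\ll_{n,\delta}\int_{\log\log y}^\infty\exp(-u^{\delta'})\,\mathrm{d}u\ll_{n,\delta}\exp\bigl(-(\log\log y)^\delta\bigr).
\end{equation}
In particular \(E_F(1)\ll_n1\).

\begin{lemma}\label{lem:mean}
For \(F\in\HH_n\), \(x\geq3\) and \(y\coloneqq\exp(\frac12\sqrt{\log x})\), we have
\[
\NN_F^*(x)=\rho_Fx+O_n\bigl(xE_F(y)+xy^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Write \(\abs{g_F}=1*h\). The function \(h\) is multiplicative, with
\[
h(p^\nu)=\abs{g_F(p^\nu)}-\abs{g_F(p^{\nu-1})}\qquad(\nu\geq1).
\]
Thus \(\abs{h}\leq1\), and \(h(p)=0\) unless \(p\in\ZZ_F\). If \(\omega(d)\) is the number of distinct prime factors of \(d\), we get
\begin{equation}\label{hsum}
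\sum_{d\geq1}\frac{\abs{h(d)}2^{\omega(d)}}{d}\leq\exp\Bigl(2E_F(1)+2\sum_{p}\sum_{\nu\geq2}p^{-\nu}\Bigr)\ll_n1.
\end{equation}
We have \(\sum_dh(d)/d=\rho_F\) and \(\NN_F^*(x)=\sum_dh(d)\lfloor x/d\rfloor\). Therefore
\[
\abs{\NN_F^*(x)-\rho_Fx}\leq\sqrt x+x\sum_{d>\sqrt x}\frac{\abs{h(d)}}{d}.
\]
An integer \(d>\sqrt x\) either satisfies \(\omega(d)>\sqrt{\log x}\), or is exactly divisible by a prime power greater than \(y\). By \eqref{hsum}, the last sum is
\[
\ll_n2^{-\sqrt{\log x}}+\sum_{p^\nu>y}\frac{\abs{h(p^\nu)}}{p^\nu}\ll E_F(y)+y^{-1/2}.\qedhere
\]
\end{proof}

In this lemma \(\log\log y=\frac12\log\log x-\log2\). The asymptotic formula in (i) thus follows from \eqref{tail}, used with a slightly larger value of \(\delta\). Moreover
\[
\rho_F\geq\prod_{p\in\ZZ_F}\Bigl(1-\frac1p\Bigr)\prod_{p\notin\ZZ_F}\Bigl(1-\frac1{p^2}\Bigr)\geq\frac{6}{\pi^2}\exp\bigl(-2E_F(1)\bigr)\gg_n1.
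\]

For (ii) we use \(\BB\)-free numbers. Let \(\BB\) be a set of pairwise coprime integers greater than \(1\) with \(\sum_{b\in\BB}1/b<\infty\). By \cite[Corollary 10]{KRW}, for \(x\geq x_0(\BB,\eps)\) and \(y\geq x^{7/17+\eps}\) we have
\begin{equation}\label{Bfree}
\#\{x<m\leq x+y\colon b\nmid m\text{ for all }b\in\BB\}\gg_{\BB,\eps}y.
\end{equation}
We remove the dependence on \(\BB\) by compactness.

Suppose that (ii) fails for some \(\eps\). Then there are \(F_j\in\HH_n\), \(x_j\to\infty\) and \(y_j\geq x_j^{7/17+\eps}\) such that
\begin{equation}\label{failure}
\#\{x_j<m\leq x_j+y_j\colon\lambda_{F_j}(m)\neq0\}=o(y_j)\qquad(j\to\infty).
\end{equation}
After passing to a subsequence, the indicator functions of the sets \(\ZZ_{F_j}\) converge pointwise to that of a set \(\ZZ_\infty\). By Fatou's lemma, \(\sum_{p\in\ZZ_\infty}1/p<\infty\). For any fixed \(y\), the set \(\ZZ_{F_j}\smallsetminus\ZZ_\infty\) contains no prime \(p\leq y\) once \(j\) is large. Since \eqref{tail} is uniform, the sum of \(1/p\) over this set tends to \(0\). Passing to a further subsequence, we may assume that this sum is at most \(2^{-j}\).

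The union \(\ZZ\coloneqq\bigcup_j\ZZ_{F_j}\) then satisfies \(\sum_{p\in\ZZ}1/p<\infty\), and \eqref{Bfree} applies to
\[
\BB\coloneqq\ZZ\cup\{p^2\colon p\notin\ZZ\}.
\]
The integers \(m\) counted there are squarefree and have no prime factor in \(\ZZ\), so that \(\lambda_{F_j}(m)\neq0\) for every \(j\). This contradicts \eqref{failure}.\qed

\section{Proof of Theorem~\ref{thm3}}

The signs are counted by the identity
\begin{equation}\label{signs}
2\NN_F^\pm(x)=\NN_F^*(x)\pm\sum_{m\leq x}g_F(m).
\end{equation}
As in \cite{MR,RSW}, we estimate the last sum by a theorem of Hall \& Tenenbaum \cite{HT}.

\begin{lemma}\label{lem:HT}
There are absolute constants \(C,K>0\) such that, for every multiplicative function \(g\) with values in \([-1,1]\) and every \(x\geq2\),
\[
\abs[\Big]{\sum_{m\leq x}g(m)}\leq Cx\exp\Bigl(-K\sum_{p\leq x}\frac{1-g(p)}{p}\Bigr).
\]
\end{lemma}

The terms in the exponent are non-negative. Cancellation produced by the small primes therefore persists for all larger \(x\), whatever the signs at the large primes may be. The small primes are described by the next statement, which is proved in the Appendix.

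\begin{proposition}\label{pro2}
Fix \(y\geq2\), choose \(F\) uniformly at random in a Hecke eigenbasis of \(S_k\), and let \(k\to\infty\) with \(nk\) even. The probability that \(\lambda_F(p^\nu)=0\) for some \(p^\nu\leq y\) tends to \(0\). The vector \((g_F(p))_{p\leq y}\) converges in law to a vector \((X_p)_{p\leq y}\) of independent variables, each uniformly distributed on \(\{-1,1\}\).
\end{proposition}

Let \(0<\eps<1\). We choose \(y=y(n,\eps)\geq2/\eps\) so large that \(\Lambda\coloneqq\sum_{p\leq y}1/p\) satisfies
\[
4/\Lambda^2\leq\eps/2,\qquad C\exp(-K\Lambda/2)\leq\eps/2,
\]
and that
\begin{equation}\label{largezeros}
\sum_{\substack{p^\nu>y\\ \lambda_F(p^\nu)=0}}\frac1{p^\nu}\leq\frac\eps2\qquad\text{for every }F\in\HH_n.
\end{equation}
The last condition can be met by \eqref{tail}, since the sum is \(E_F(y)+O(y^{-1/2})\).

The variable \(\sum_{p\leq y}X_p/p\) has mean \(0\) and variance less than \(1\). By Chebyshev's inequality, it exceeds \(\Lambda/2\) with probability at most \(\eps/2\). Proposition~\ref{pro2} shows that, for \(k\geq k_0(n,\eps)\), all but at most \(\eps\dim S_k\) members of the basis satisfy
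\[
\lambda_F(p^\nu)\neq0\quad(p^\nu\leq y)
\qquad\text{and}\qquad
\sum_{p\leq y}\frac{1-g_F(p)}{p}\geq\frac\Lambda2.
\]

Take such a form \(F\) and any \(x\geq y\). If \(\lambda_F(m)=0\), then \(m\) is divisible by one of the prime powers in \eqref{largezeros}. Hence
\[
0\leq x-\NN_F^*(x)\leq1+\eps x/2\leq\eps x.
\]
By Lemma~\ref{lem:HT}, we also have \(\abs{\sum_{m\leq x}g_F(m)}\leq\eps x/2\). Inserting both estimates in \eqref{signs} proves the theorem, with \(x_0=y\).\qed

\section{Proof of Theorem~\ref{thm4}}

The representation \(\sigma_{F,\ell}\) only gives \(\lambda_F(p)^2\). To reach the sign we need its lift to \(\GSpin_{2n+1}\), which is provided by a theorem of Ta\"ibi \cite[Theorem 2]{Taibi}. Let \(\chi_\ell\) be the cyclotomic character, and let \(\beta\) be the character of \(\GSpin_{2n+1}\) that restricts to \(t\mapsto t^2\) on the centre.

\begin{lemma}\label{lem:spin}
For \(F\in\HH_n\), the representation \(\sigma_{F,\ell}\) has a unique continuous lift \(\tilde\sigma_{F,\ell}\) to \(\GSpin_{2n+1}(\overline\Q_\ell)\) that is unramified outside \(\ell\), is crystalline at \(\ell\), and satisfies \(\beta\circ\tilde\sigma_{F,\ell}=\chi_\ell^{-w}\). For \(p\neq\ell\), the eigenvalues of \(\tilde\sigma_{F,\ell}(\Frob_p)\) in the spin representation are
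\[
p^{w/2}\alpha_{0,p}\prod_{i\in I}\alpha_{i,p}\qquad(I\subset\{1,\dotsc,n\}).
\]
\end{lemma}

We also use the potential automorphy theorem of Patrikis \& Taylor \cite[Theorems A and 2.1]{PT}, which requires no irreducibility.

\begin{lemma}\label{lem:PT}
Let \(\mathcal{R}\) be a weakly compatible system of representations of \(G_\Q\), pure of weight \(w\), with distinct Hodge--Tate weights. Suppose that its members preserve, with multiplier \(\chi_\ell^{-w}\), a non-degenerate bilinear form that is symmetric if \(w\) is even and alternating if \(w\) is odd. Then there are a decomposition \(\mathcal{R}=\bigoplus_j\mathcal{R}_j\) into weakly compatible systems and a finite Galois extension \(M/\Q\) such that the restriction of each \(\mathcal{R}_j\) to \(\Gal(\overline\Q/M)\) is attached to a cuspidal automorphic representation of a general linear group over \(M\).
\end{lemma}

\begin{lemma}\label{lem:negative}
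Under either hypothesis of Theorem~\ref{thm4}, there is \(c=c(F)>0\) such that
\[
\sum_{p\leq x,\ \lambda_F(p)<0}\frac1p\geq c\log\log x+O_F(1)\qquad(x\geq3).
\]
\end{lemma}

\begin{proof}
Assume (i), and let \(\mathcal{R}\) be the system formed by the spin representations of the \(\tilde\sigma_{F,\ell}\), for all \(\ell\) and \(\iota\). By Lemmas~\ref{lem:std} and~\ref{lem:spin} it is weakly compatible, and its Hodge--Tate weights are the numbers \eqref{HTweights}, with the convention that \(\chi_\ell^{-1}\) has weight \(1\). These are distinct, and \(\mathcal{R}\) is pure of weight \(w\) because \(F\) is tempered.

The spin representation preserves a bilinear form with multiplier \(\beta\), which is symmetric or alternating according as \(n(n+1)/2\) is even or odd. Since \(-1\in\Gamma\) and \(F\neq0\), the sum \(k_1+\dotsb+k_n\) is even, so \(w\) has the parity of \(n(n+1)/2\). Thus Lemma~\ref{lem:PT} applies. Let \(\Pi_j\) be the cuspidal representations that it provides, in their unitary normalization.

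No \(\mathcal{R}_j\) has rank one. Indeed, a system of rank one is a power of the cyclotomic character times a character of finite order, so by purity its Hodge--Tate weight would be \(w/2\). But if a set \(I\) gave the sum \(w/2\) in \eqref{HTweights}, then its complement would give the same sum.

It follows from \cite{JS,Shahidi} that \(\prod_jL(s,\Pi_j)\) is holomorphic and non-zero at \(s=1\), and that \(\prod_{i,j}L(s,\Pi_i\times\Pi_j^\vee)\) has a pole there, of some order \(b\geq1\). Take logarithms at \(s=1+1/\log x\). The local parameters have modulus one at almost all places, so prime powers and primes of degree greater than one contribute \(O_F(1)\). We obtain
\[
\sideset{}{'}\sum_{p\leq x}\frac{\lambda_F(p)}{p}=O_F(1),
\qquad
\sideset{}{'}\sum_{p\leq x}\frac{\lambda_F(p)^2}{p}=\frac{b}{[M:\Q]}\log\log x+O_F(1),
\]
where the sums run over the primes totally split in \(M\). Now \(\abs{\lambda_F(p)}\leq2^n\). Hence \(\lambda_F(p)^2-2^n\lambda_F(p)\) is at most \(0\) when \(\lambda_F(p)\geq0\), and at most \(2^{2n+1}\) otherwise. The lemma follows in this case.

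Assume (ii). The weight \(k\) is then even and at least \(12\), since there are no cusp forms of smaller scalar weight in genus three. In particular it is spin-regular, and only non-tempered forms remain to be treated. By the list of Arthur parameters in genus three \cite[\S9]{CR}, such a form has standard parameter \(\mathrm{Sym}^2f_1\oplus f_2[2]\), where \(f_1\) and \(f_2\) are cuspidal eigenforms on \(\mathrm{SL}_2(\Z)\), of even weights \(\kappa_1\) and \(\kappa_2\).

We have \(\GSpin_3=\GL_2\) and \(\GSpin_4=\{(u,v)\in\GL_2^2\colon\det u=\det v\}\). Under the natural map \(\GSpin_3\times\GSpin_4\to\GSpin_7\), the spin representation pulls back to \((t,u,v)\mapsto t\otimes(u\oplus v)\). Take for \(t\) and \(u\) the Galois representations of \(f_1\) and \(f_2\), take \(v=\chi_\ell^{1-\kappa_2/2}\oplus\chi_\ell^{-\kappa_2/2}\), and twist by \(\chi_\ell^{(\kappa_1+\kappa_2-2-w)/2}\). Up to conjugation, this gives a lift of \(\sigma_{F,\ell}\) with the three properties in Lemma~\ref{lem:spin}. By uniqueness,
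\[
\lambda_F(p)=\lambda_{f_1}(p)\bigl(\lambda_{f_2}(p)+p^{1/2}+p^{-1/2}\bigr).
\]
The second factor is positive by Deligne's bound. So \(\lambda_F(p)\) has the sign of \(\lambda_{f_1}(p)\), and the computation above applies to \(f_1\), with \(M=\Q\).
\end{proof}

Lemmas~\ref{lem:HT} and~\ref{lem:negative} give \(\sum_{m\leq x}g_F(m)\ll_Fx(\log x)^{-2Kc}\). Fix \(\theta\) as in Theorem~\ref{thm1}(ii). By partial summation \(E_F(y)\ll_F(\log y)^{-\theta}\), and Lemma~\ref{lem:mean} yields
\[
\NN_F^*(x)=\rho_Fx+O_F\bigl(x(\log x)^{-\theta/2}\bigr).
\]
Theorem~\ref{thm4} now follows from \eqref{signs}.\qed

\section{Appendix: Eigenvalues at fixed primes in large weight}

Proposition~\ref{pro2} is a consequence of the equidistribution of Satake parameters with respect to the Plancherel measure. In genus two this is proved in \cite{KWY}. For want of a reference covering scalar weights in arbitrary genus, we give the standard argument based on the Bergman kernel.

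Let \(\gamma=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in\GSp_{2n}^+(\Q)\) have multiplier \(\mu(\gamma)\). We use the unitary action
\[
(F|\gamma)(Z)\coloneqq\mu(\gamma)^{nk/2}\det(CZ+D)^{-k}F(\gamma Z),
\]
under which scalar matrices act trivially when \(nk\) is even. Let \(\Gamma'\) be the principal congruence subgroup of level \(3\). It acts freely on the Siegel upper half-space, with quotient \(X\) of finite invariant volume. For a double coset \(\Delta\) of \(\Gamma'\) in \(\GSp_{2n}^+(\Q)\), let \(U_\Delta\) be the operator \(F\mapsto\sum_{\gamma\in\Gamma'\backslash\Delta}F|\gamma\) on \(S_k(\Gamma')\). Its norm is at most \(\#(\Gamma'\backslash\Delta)\).

\textbf{Step 1.} Let \(F\) run over an orthonormal basis of \(S_k(\Gamma')\), and set
\[
K_\Delta(Z)\coloneqq\sum_F(U_\Delta F)(Z)\overline{F(Z)}(\det\im Z)^k,
\]
so that \(\Tr U_\Delta=\int_XK_\Delta\). For \(k>2n\), Godement's formula (see \cite[Chapter III]{Klingen}) reads
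\[
K_\Delta(Z)=a_k\sum_{\gamma\in\Delta}\phi(\gamma,Z)^k,
\qquad
\phi(\gamma,Z)\coloneqq\frac{\mu(\gamma)^{n/2}\det\im Z}{\det(CZ+D)\det\bigl((\gamma Z-\overline Z)/2\mathrm{i}\bigr)}.
\]
Here \(a_k>0\) is a polynomial in \(k\), and the series converges absolutely and locally uniformly. We have \(\abs{\phi(\gamma,Z)}\leq1\), with equality only if \(\gamma Z=Z\). Hence \(K_\Delta/a_k\) is bounded on compact sets, uniformly in \(k\). By dominated convergence, \(K_{\Gamma'}/a_k\to1\) everywhere as \(k\to\infty\). If \(\Delta\) contains no scalar matrix, then \(K_\Delta/a_k\to0\) almost everywhere.

\textbf{Step 2.} We have
\begin{equation}\label{dimension}
\dim S_k(\Gamma')\sim a_k\vol(X).
\end{equation}
For \(k\) divisible by \(n+1\), this is Mumford's proportionality theorem \cite[Corollary 3.5]{Mumford}. In general, the lower bound follows from Step 1 and Fatou's lemma. It shows that there are non-zero forms on \(\Gamma'\) of every large weight. Multiplication by one of finitely many such forms embeds \(S_k(\Gamma')\) in a space \(S_{k'}(\Gamma')\) with \(k'=k+O(1)\) divisible by \(n+1\), and this gives the upper bound.

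\textbf{Step 3.} Suppose that \(\Delta\) contains no scalar matrix. Let \(X_0\subset X\) be compact, with complement \(\Omega\). By Step 1, \(\int_{X_0}K_\Delta=o(a_k)\). By Step 1 and \eqref{dimension}, \(\int_\Omega K_{\Gamma'}=a_k(\vol(\Omega)+o(1))\). The Cauchy--Schwarz inequality gives
\[
\int_\Omega\abs{K_\Delta}\leq\#(\Gamma'\backslash\Delta)\bigl(\dim S_k(\Gamma')\bigr)^{1/2}\Bigl(\int_\Omega K_{\Gamma'}\Bigr)^{1/2}.
\]
Since \(\vol(\Omega)\) can be made arbitrarily small, \(\Tr U_\Delta=o(a_k)\).

\textbf{Step 4.} The trace on \(S_k\) of a double coset \(\Gamma\gamma\Gamma\) equals \([\Gamma:\Gamma']^{-1}\sum_\Delta\Tr U_\Delta\), where \(\Delta\) runs over the finitely many double cosets of \(\Gamma'\) that it contains. For \(nk\) even, it follows that \(\dim S_k\sim2a_k\vol(X)/[\Gamma:\Gamma']\), and that the trace is \(o(\dim S_k)\) whenever \(\Gamma\gamma\Gamma\) contains no scalar matrix. In other words, the normalized trace converges to evaluation at the identity on the unramified Hecke algebra of \(\mathrm{PGSp}_{2n}\).

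Under the Satake isomorphism, this functional is integration against the product over \(p\) of the Plancherel measures \(\mu_p\), on a compact maximal torus of \(\mathrm{Spin}_{2n+1}(\C)\). By Macdonald's formula \cite{Macdonald}, the density of \(\mu_p\) with respect to Haar measure is proportional to
\[
\prod_\alpha\frac{1-\alpha(t)}{1-p^{-1}\alpha(t)},
\]
where \(\alpha\) runs over the roots. The number \(\lambda_F(p^\nu)\) is the value at the Satake parameter of \(F\) of a Laurent polynomial \(P_{p,\nu}\), which is independent of \(k\) and is non-zero because the Satake transform is injective. For fixed \(p^\nu\), these numbers are real and bounded independently of \(k\). Convergence of moments therefore implies that \((\lambda_F(p^\nu))_{p^\nu\leq y}\) converges in law to \((P_{p,\nu}(t_p))_{p^\nu\leq y}\), where the \(t_p\) are independent with laws \(\mu_p\).

As \(\mu_p\) is absolutely continuous, \(P_{p,\nu}(t_p)\neq0\) almost surely. Moreover \(\mu_p\) is invariant under translation by the non-trivial central element of \(\mathrm{Spin}_{2n+1}\), and this translation changes the sign of the spin character \(P_{p,1}\). Both assertions of Proposition~\ref{pro2} follow.\qed

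\end{document}
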